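\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\title{A sharp Burnside type theorem for fusion categories}
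\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20; 20C15; 16T05; 46L37}

\begin{document}

\begin{abstract}
In this paper, we remove the commutativity assumption from the Burnside type theorem of Burciu and Palcoux, and we bound the size of the vanishing set in terms of the dimension alone. If $X$ is a non-invertible simple object of a fusion category and $n=\FP(X)^2$ is an integer, we show that the fusion matrix of $X$ is singular, with a kernel of Plancherel measure greater than $1/(n+\log n+2)$. For unitary or braided fusion categories we prove the bound $1/n$, which is attained for every prime power $n$. In particular, an irreducible character of degree $d>1$ of a finite group $G$ has at least $|G|/d^2$ zeros. For unitary categories and $n\geq 42$, we obtain the full analogue of the Cameron--Cohen inequality for derangements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
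\tableofcontents

\section{Introduction}\label{sec:intro}

Burnside proved that every irreducible character of degree greater than one of a finite group takes the value zero. Gelaki, Naidu and Nikshych \cite[Theorem 6.1]{GNN} found an analogue for weakly integral modular categories. Burciu \cite[Theorem 2]{Bu1} then treated all weakly integral fusion categories with a commutative Grothendieck ring. Burciu and Palcoux \cite[Theorem 1.2]{BP} proved the result for commutative fusion rings $R$ with an $h$-integral dual, which means that $\FP(R)/f\in\Z$ for every formal codegree $f$. A relative version, with an estimate for the weight of the vanishing characters, appeared recently in \cite[Appendix A]{Bu2}. All these theorems assume commutativity.

For finite groups, one also asks how many zeros there are. Gallagher \cite{Ga1,Ga2} showed that an irreducible character $\chi$ has at least $(\chi(1)^2-1)|Z(\chi)|$ zeros. Cameron and Cohen \cite{CC} showed that the character of a transitive permutation group of degree $n>1$ and rank $r$ vanishes on a proportion at least $(r-1)/n\geq 1/n$ of the group. As recalled by Serre \cite[\S 4.2, Remarque]{Se}, their argument applies to the integer-valued $S$-characters of Zhmud. It therefore gives the proportion $1/\chi(1)^2$ for an irreducible character $\chi$, provided that $|\chi|^2$ is integer-valued.

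Our goal is to prove Burnside's theorem for fusion categories without commutativity, and the Cameron--Cohen bound without any assumption on the character values.

Let $R$ be a fusion ring with basis $\cB$. For an irreducible complex representation $E$ of $R$, let $f_E>0$ be its formal codegree (see \S\ref{sec:prelim}).

\begin{definition}\label{def:nu}
The \emph{vanishing measure} and the \emph{rank} of $x\in\cB$ are
\[
\nu(x):=\sum_E\frac{\dim\ker(x|_E)}{f_E},\qquad r(x):=\sum_{b\in\cB}\big(N_{xx^*}^b\big)^2 .
\]
\end{definition}

Thus $\nu(x)>0$ if and only if the fusion matrix of $x$ is singular. For commutative $R$, this says that some character of $R$ vanishes on $x$. In the character ring of a finite group, $\nu(\chi)$ is the proportion of elements on which $\chi$ vanishes. Note that $r(x)\geq2$ whenever $\FP(x)>1$.

Our first result is the following.

\begin{theorem}\label{thm:ring}
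Let $R$ be a fusion ring, not necessarily commutative, whose formal codegrees are rational. Let $x$ be a basis element of rank $r$ with $n:=\FP(x)^2>1$. Then the fusion matrix of $x$ is singular, and
\begin{equation}\label{eq:main-log}
\nu(x)>\frac{r-1}{n+\log n+2}.
\end{equation}
Moreover, if $r\geq3$ then $\nu(x)>1/n$.
\end{theorem}

For a commutative ring, the numbers $\FP(R)/f_E$ add up to $\FP(R)$. Hence an $h$-integral dual forces rational formal codegrees, and Theorem \ref{thm:ring} contains \cite[Theorem 1.2]{BP}.

\subsection{Main results of the paper}
For a simple object $X$ of a fusion category $\cC$, we write $\nu(X)$ and $r(X)=\dim\End(X\ot X^*)$ for the invariants of its class in the Grothendieck ring $K(\cC)$.

\begin{theorem}\label{thm:cat}
Let $\cC$ be any fusion category, and let $X$ be a non-invertible simple object with $\FP(X)^2\in\Z$. Then the conclusions of Theorem \ref{thm:ring} hold for $X$. In particular, a simple object of a weakly integral fusion category is invertible if and only if its fusion matrix is non-singular.
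\end{theorem}

We call a fusion category \emph{unitary} if it admits a unitary structure. Our main theorem gives the optimal bound for unitary categories and for braided ones.

\begin{theorem}\label{thm:sharp}
Let $\cC$ be a fusion category which is unitary or braided. Let $X$ be a non-invertible simple object with $n:=\FP(X)^2\in\Z$. Then
\begin{equation}\label{eq:main-sharp}
\nu(X)\geq\frac1n .
\end{equation}
For $n\neq4$, equality holds if and only if $X\ot X^*\simeq\mathbf 1\oplus Y$, where $Y$ is simple and its class $y$ satisfies $y^3=(n-2)y^2+(n-1)y$.
\end{theorem}

The additional equality case for $n=4$ comes from the binary icosahedral group, see Lemma \ref{lem:small}. When $n$ is not too small, we can also keep the factor $r-1$.

\begin{theorem}\label{thm:rank}
Let $X$ be a simple object of rank $r$ in a unitary fusion category. Suppose that $n:=\FP(X)^2$ is an integer and $n\geq42$. Then
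\begin{equation}\label{eq:main-rank}
\nu(X)\geq\frac{r-1}{n},
\end{equation}
with equality if and only if all the eigenvalues of the fusion matrix of $X\ot X^*$ lie in $\{0,1,n\}$.
\end{theorem}

Both bounds are sharp. For every prime power $n$ and every positive divisor $r-1$ of $n-1$, there is a unitary example with $\nu(X)=(r-1)/n$, see \S\ref{sub:sharp}. To our knowledge, the two theorems are new even for finite groups.

\begin{corollary}\label{cor:group}
Let $\chi$ be an irreducible character of degree $d>1$ of a finite group $G$. Then $\chi$ has at least $|G|/d^2$ zeros. If $d\geq7$, it has at least $(\langle\chi\overline\chi,\chi\overline\chi\rangle-1)|G|/d^2$ zeros.
\end{corollary}

The second bound is never smaller than Gallagher's (Remark \ref{rem:gallagher}). The proofs do not use the classification of finite simple groups.

\begin{corollary}\label{cor:modular}
Let $\cC$ be a weakly integral modular category, with its canonical spherical structure and $S$-matrix $(s_{XY})$. For every non-invertible simple object $X$,
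\[
\sum_{Y:\ s_{XY}=0}\FP(Y)^2\geq\frac{\FP(\cC)}{\FP(X)^2}.
\]
\end{corollary}

\begin{corollary}\label{cor:hopf}
Let $\chi$ be an irreducible character of degree $d>1$ of a semisimple Hopf algebra $H$. Then $\chi$ is a zero divisor in $H^*$. Its left annihilator has dimension greater than $\dim(H)/(d^2+2\log d+2)$, and at least $\dim(H)/d^2$ if $H$ is a Kac algebra or is quasitriangular.
\end{corollary}

The inequalities above suggest a common strengthening, which we do not prove.

\begin{question}\label{q:full}
Does \eqref{eq:main-rank} hold for every simple object of every weakly integral fusion category?
\end{question}

By Theorem \ref{thm:cat}, it holds up to a factor $1+(\log n+2)/n$. The bound \eqref{eq:main-sharp} remains open only when $r=2$, $n\geq5$, and $\cC$ is neither unitary nor braided.

The paper is organized as follows. In \S\ref{sec:prelim} we attach a spectral measure to a basis element and study its Galois symmetries. Theorem \ref{thm:ring} is proved in \S\ref{sec:ring} and Theorem \ref{thm:cat} in \S\ref{sec:cat}. We also show in \S\ref{sec:ring} that a failure of \eqref{eq:main-rank} forces both an eigenvalue just below $n$ and a large third moment. In \S\ref{sec:unitary} we use unitarity to show that these two conditions conflict, and we prove Theorem \ref{thm:rank}. Theorem \ref{thm:sharp} is proved in \S\ref{sec:two}. The corollaries are derived in \S\ref{sec:app}, and \S\ref{sec:ex} contains examples.

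The ground field is always $\C$, and $\log$ is the natural logarithm. We refer to \cite{EGNO} for standard facts on fusion rings and categories.

\section{Spectral measures and Galois symmetries}\label{sec:prelim}

Let $R$ be a fusion ring with basis $\cB$, and put $d_b:=\FP(b)$. We write $u\leq v$ if all the coefficients of $v-u$ are non-negative. Let $\tau(u)$ be the coefficient of $1$ in $u$. The basis $\cB$ is orthonormal for $\langle u,v\rangle:=\tau(uv^*)$. Left multiplication by $b\in\cB$ has norm $d_b$, and its adjoint is left multiplication by $b^*$. Thus $R_\C$ is a finite dimensional $C^*$-algebra with faithful trace $\tau$. The \emph{formal codegrees} are defined by
\[
\tau=\sum_E\frac1{f_E}\Tr_E .
\]

\subsection{The measure of a basis element}
Fix $x\in\cB$ with $d_x>1$. The following notation is used in the rest of the paper:
\[
a:=xx^*,\qquad y:=a-1,\qquad n:=d_x^2,\qquad D:=n-1,\qquad r:=r(x),\qquad \nu:=\nu(x).
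\]
The element $a$ is positive, with spectral radius $n$. So the spectrum $\Sigma$ of $y$ satisfies $D\in\Sigma\subset[-1,D]$. Let $e_s$ be the spectral projection of $y$ at $s\in\Sigma$. We define a probability measure on $\Sigma$ by
\begin{equation}\label{eq:mu}
\mu(s):=\tau(e_s)=\sum_E\frac{\dim\ker((y-s)|_E)}{f_E}>0 .
\end{equation}
Its moments are the integers $\tau(y^m)$, so it can be computed in any fusion subring containing $a$. Since $x$ and $xx^*$ have kernels of the same dimension in each $E$, the mass of $\mu$ at $-1$ is $\nu$.

Put $\Sigma_+:=\Sigma\setminus\{-1\}$. From $\tau(y)=0$ and $\tau(y^2)=r-1$, we get
\begin{equation}\label{eq:moments}
\int_{\Sigma_+}s\,d\mu=\nu,\qquad \int_{\Sigma_+}s^2\,d\mu=r-1-\nu ,
\end{equation}
and hence
\begin{equation}\label{eq:cc}
n\nu-(r-1)=\int_{\Sigma_+}s(D-s)\,d\mu .
\end{equation}

\begin{definition}
The element $x$ is \emph{tight} if $\Sigma\subset\{-1,0,D\}$, that is, if $y^3=(n-2)y^2+(n-1)y$.
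\end{definition}

The next lemma is immediate from \eqref{eq:cc}. It is the argument of Cameron and Cohen \cite{CC}.

\begin{lemma}\label{lem:cc}
If $x$ is tight, then $\nu=(r-1)/n$. If $\Sigma\subset\Z$ and $x$ is not tight, then $\nu>(r-1)/n$.
\end{lemma}

In general, $\Sigma$ meets the interval $(-1,0)$, where the integrand in \eqref{eq:cc} is negative. This is the difficulty that we have to overcome.

\subsection{Galois symmetries}
We say that $x$ has \emph{rational weights} if $\mu(s)\in\Q$ for all $s\in\Sigma$. By \eqref{eq:mu}, this holds if $a$ lies in a fusion subring with rational formal codegrees. As the spectrum of an integer matrix, $\Sigma$ consists of algebraic integers and is stable under $\mathrm{Gal}(\overline\Q/\Q)$.

\begin{lemma}\label{lem:log}
Suppose that $x$ has rational weights. If $\Sigma'\subset\Sigma$ is Galois stable and $c\in\Z\setminus\Sigma'$, then
\[
\int_{\Sigma'}\log|s-c|\,d\mu\geq0 .
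\]
\end{lemma}

\begin{proof}
We have $e_s=\prod_{t\in\Sigma\setminus\{s\}}(y-t)/(s-t)$ and $\tau(y^m)\in\Z$. So $\mu(\sigma(s))=\sigma(\mu(s))=\mu(s)$ for every Galois automorphism $\sigma$. A Galois orbit $O\subset\Sigma'$ therefore contributes a positive multiple of $\log|\prod_{s\in O}(s-c)|$, and this product is a non-zero integer.
\end{proof}

This is Burnside's norm argument, as used in \cite{GNN,Bu1,BP}, applied to eigenvalues instead of character values. L\"uck \cite{Lu} uses the non-zero eigenvalues of integer matrices in a similar way.

\section{Burnside's vanishing property for fusion rings}\label{sec:ring}

For $s>-1$, define
\[
g(s):=\int_0^1\frac{u\,du}{1+us},\qquad\text{so that}\qquad s^2g(s)=s-\log(1+s).
\]
The function $g$ is positive, convex and strictly decreasing, with $g(0)=1/2$ and $g(s)\to0$ as $s\to\infty$. If $x$ has rational weights, then \eqref{eq:moments} and Lemma \ref{lem:log} give
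\begin{equation}\label{eq:key}
\nu\geq\int_{\Sigma_+}s^2g(s)\,d\mu .
\end{equation}

\subsection{Proof of Theorem \ref{thm:ring}}\label{sub:proof-ring}
We only use that $x$ has rational weights. Put $L:=\log n$. By \eqref{eq:key} and \eqref{eq:moments}, we have $\nu\geq g(D)(r-1-\nu)$. Since $g(D)=(D-L)/D^2$, this reads
\[
\nu\geq\frac{r-1}{n+\varepsilon},\qquad\text{where}\quad\varepsilon:=\frac{DL}{D-L}=L+\frac{L^2}{D-L}.
\]
Now $D-L=e^L-1-L>L^2/2$, so $\varepsilon<L+2$. This proves \eqref{eq:main-log}. In particular $\nu>0$, and the fusion matrix of $x$ is singular.

Suppose that $r\geq3$. Then $n\geq3$, because $r=\tau(a^2)\leq n\tau(a)=n$. The inequality $\varepsilon<n$ is equivalent to $L/D+L/n<1$. The left side is decreasing for $n\geq3$, and equals $\frac56\log3<1$ at $n=3$. Hence $\nu>2/(2n)=1/n$. \qed

\subsection{Two consequences of a small vanishing measure}
Suppose that $D\geq5$, and let $\omega>0$ be the solution of $g(\omega)=1/D$. For $s>0$,
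\begin{equation}\label{eq:omega}
s<\omega\iff s\Big(1-\frac sD\Big)>\log(1+s).
\end{equation}

\begin{lemma}\label{lem:omega}
For each column of the following table, $\omega>cD$ whenever $D\geq D_0$.
\[
\begin{array}{c|ccccc}
D_0&5&7&10&14&41\\ \hline
c&2/5&4/7&0.7&0.76&0.9
\end{array}
\]
\end{lemma}

\begin{proof}
We need $c(1-c)D>\log(1+cD)$. As $\log(1+cD)/D$ decreases with $D$, it suffices to take $D=D_0$. The five inequalities are $1.2>\log3$, $12/7>\log5$, $2.1>\log8$, $2.5536>\log11.64$ and $3.69>\log37.9$.
\end{proof}

\begin{proposition}\label{prop:two}
Suppose that $x$ has rational weights and that $n\geq6$ is an integer. If $x$ is not tight and $\nu\leq(r-1)/n$, then:
\begin{enumerate}
\item there is $s\in\Sigma$ with $\omega\leq s<D$;
\item $\displaystyle\omega\leq\frac{n\,\tau(ay^2)}{D(r-1)}-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $\Sigma':=\Sigma\setminus\{-1,0,D\}$ is non-empty and Galois stable. By \eqref{eq:cc} and Lemma \ref{lem:log},
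\[
0\geq\int_{\Sigma'}\Big(s-\frac{s^2}D-\log(1+s)\Big)d\mu=\int_{\Sigma'}s^2\Big(g(s)-\frac1D\Big)d\mu .
\]
So $g(s)\leq1/D$ for some $s\in\Sigma'$.

(2) Put $M:=r-1-\nu$. The hypothesis gives $M\geq(r-1)D/n$ and $\nu/M\leq1/D$. The probability measure $M^{-1}s^2d\mu$ on $\Sigma_+$ has mean $\bar s=\tau(ay^2)/M-1$. By Jensen's inequality and \eqref{eq:key}, $g(\bar s)\leq\nu/M\leq1/D$. Hence $\omega\leq\bar s$, and the claim follows since $\tau(ay^2)\geq0$.
\end{proof}

\section{Applications to fusion categories}\label{sec:cat}

Let $X$ be a non-invertible simple object of a fusion category $\cC$, with class $x$. Let $\cD$ be the fusion subcategory generated by $X\ot X^*$. Its simple objects are the constituents of the powers of $a$.

\begin{lemma}\label{lem:integral}
If $n\in\Z$, then $\cD$ is integral and $x$ has rational weights.
\end{lemma}

\begin{proof}
Write $a^m=\sum_bc_bb$, and let $\sigma$ be a Galois automorphism. Then $\sum_bc_b\sigma(d_b)=n^m=\sum_bc_bd_b$. Also $|\sigma(d_b)|\leq d_b$, since $\sigma(d_b)$ is an eigenvalue of the fusion matrix of $b$. Therefore $\sigma(d_b)=d_b$ whenever $c_b>0$, and $\cD$ is integral.

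It follows that $\cD$ has a spherical structure whose dimensions are the Frobenius--Perron dimensions \cite[Propositions 9.5.1 and 9.6.5]{EGNO}. By Ostrik's theorem \cite[Theorem 2.13]{Os}, for each irreducible representation $E$ of $K(\cD)$, the number $\dim(\cD)/f_E$ is the dimension of a simple object of the Drinfeld center of $\cD$. This is also the dimension of the underlying object of $\cD$, so it is a positive integer. Thus the formal codegrees of $K(\cD)$ are rational.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cat}}
By Lemma \ref{lem:integral}, the argument of \S\ref{sub:proof-ring} applies. In a weakly integral fusion category, $\FP(X)^2\in\Z$ for every simple object $X$ \cite[\S3.5]{EGNO}. Finally, the fusion matrix of an invertible object is a permutation matrix. \qed

\section{Unitary fusion categories}\label{sec:unitary}

\subsection{A triangle inequality}
For unit vectors $\xi,\eta\in K(\cC)_{\mathbb R}$ and a basis element $b$, define
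\[
\angle(\xi,b,\eta):=\arccos\frac{\langle b\eta,\xi\rangle}{d_b}\in[0,\pi].
\]
The next inequality reflects the fact that the regular representation comes from a unitary half-braiding, which is familiar from the work of Popa--Vaes \cite{PV} and Neshveyev--Yamashita \cite{NY}. We give a direct proof.

\begin{proposition}\label{prop:triangle}
Let $\cC$ be a unitary fusion category, and let $b,c,e$ be simple objects with $N_{bc}^e>0$. For all unit vectors $\xi_1,\xi_2,\xi_3\in K(\cC)_{\mathbb R}$,
\[
\angle(\xi_1,e,\xi_3)\leq\angle(\xi_1,b,\xi_2)+\angle(\xi_2,c,\xi_3).
\]
\end{proposition}

\begin{proof}
We use the positive spherical trace $\Tr$, and we write $\ptr$ for partial traces. For a simple object $u$, let $P_u^T$ be the projection onto the $u$-isotypic component of an object $T$; it is natural in $T$. Let $Q\in\End(b\ot c)$ be the orthogonal projection onto one copy of $e$. For simple objects $u,v,w$, put
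\[
p(u,v,w):=\frac{d_w}{d_e}\Tr\Big((Q\ot1_w)\,P_u^{b\ot c\ot w}\,(1_b\ot P_v^{c\ot w})\Big).
\]
The middle factor is a central projection. So the trace is that of a product of two orthogonal projections, and $p\geq0$. We claim that
\begin{equation}\label{eq:marginals}
\sum_vp=\frac{d_ud_w}{d_e}N_{ew}^u,\qquad
\sum_up=\frac{d_vd_w}{d_c}N_{cw}^v,\qquad
\sum_wp=\frac{d_ud_v}{d_b}N_{bv}^u .
\end{equation}
The first sum is $(d_w/d_e)\Tr(P_u^{e\ot w})$, as required. The second identity holds because $c$ is simple, so that $\ptr_b(Q)=(d_e/d_c)1_c$.

For the third, write $P_v^{c\ot w}=\sum_\alpha\alpha\alpha^\dagger$, where the $\alpha:v\to c\ot w$ are isometries with orthogonal ranges. By Frobenius reciprocity, $\alpha=(1_c\ot\tilde\alpha)(\coev_c\ot1_v)$ for some $\tilde\alpha:c^*\ot v\to w$, and $\Tr(\tilde\beta^\dagger\tilde\alpha)=\Tr(\beta^\dagger\alpha)=\delta_{\alpha\beta}d_v$. Hence
\[
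\sum_{w,\alpha}d_w\,\tilde\alpha^\dagger\tilde\alpha=d_v\,1_{c^*\ot v}.
\]
Using naturality, and then moving $\tilde\alpha$ around the partial trace, we get
\begin{align*}
\sum_wd_w\ptr_w\Big(P_u^{b\ot c\ot w}(1_b\ot P_v^{c\ot w})\Big)
&=\sum_{w,\alpha}d_w\ptr_w\Big((1_b\ot\alpha)P_u^{b\ot v}(1_b\ot\alpha^\dagger)\Big)\\
&=d_v\ptr_{c^*\ot v}\Big((1_b\ot\coev_c\ot1_v)P_u^{b\ot v}(1_b\ot\coev_c^\dagger\ot1_v)\Big)\\
&=\frac{d_ud_v}{d_b}N_{bv}^u\,1_{b\ot c}.
\end{align*}
The last step uses $\ptr_v(P_u^{b\ot v})=(d_uN_{bv}^u/d_b)1_b$ and $\ptr_{c^*}(\coev_c\coev_c^\dagger)=1_c$. Multiplying by $Q/d_e$ and taking the trace completes the proof of \eqref{eq:marginals}.

By \eqref{eq:marginals}, the one-variable marginals of $p$ are $d_u^2$, $d_v^2$ and $d_w^2$. So the functions
\[
F_1:=\langle\xi_1,u\rangle/d_u,\qquad F_2:=\langle\xi_2,v\rangle/d_v,\qquad F_3:=\langle\xi_3,w\rangle/d_w
\]
are unit vectors of the real Hilbert space $L^2(p)$. Again by \eqref{eq:marginals}, the angles between them are the three angles in the statement. The result is the triangle inequality on the unit sphere.
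\end{proof}

\subsection{Large eigenvalues and the third moment}

\begin{proposition}\label{prop:third}
Let $\cC$ be unitary. If $a$ has an eigenvalue $\lambda$ with $n\cos^2(\pi/8)\leq\lambda<n$, then
\[
\tau(ay^2)\leq\tfrac78\,n(r-1).
\]
\end{proposition}

\begin{proof}
Write $\lambda=n\cos^2\theta$ with $0<\theta\leq\pi/8$. Let $\xi$ be a real unit vector with $a\xi=\lambda\xi$, and put $\varphi(u):=\langle u\xi,\xi\rangle$. The vector $\eta:=x^*\xi/\sqrt\lambda$ has norm one, and $\angle(\xi,x,\eta)=\angle(\eta,x^*,\xi)=\theta$.

Let $T$ be the set of constituents of $a$. By Proposition \ref{prop:triangle}, $\angle(\xi,b,\xi)\leq2\theta$ for $b\in T$, and then $\angle(\xi,c,\xi)\leq4\theta$ for every constituent $c$ of $a^2$. Put $\gamma:=\cos4\theta\in[0,1)$. The linear form $f:=\varphi-\gamma\FP$ is thus positive on $T$, and non-negative on the constituents of $a^2$. Put
\[
\rho:=n-\frac{n-\lambda}{1-\gamma}=n-\frac{n}{8\cos^2\theta}\leq\frac78n .
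\]
Since $\varphi(ab)=\lambda\varphi(b)$ and $\varphi(b)\leq d_b$, for $b\in T$ we have
\[
\sum_{c\in T}\langle ab,c\rangle f(c)\leq f(ab)=\lambda\varphi(b)-\gamma nd_b=\rho f(b)-\gamma(n-\rho)\big(d_b-\varphi(b)\big)\leq\rho f(b).
\]
By Frobenius--Perron theory, the symmetric non-negative matrix $(\langle ab,c\rangle)_{b,c\in T}$ has norm at most $\rho$. As $y$ is supported on $T$, we conclude that $\tau(ay^2)=\langle ay,y\rangle\leq\rho(r-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
If $x$ is tight, then equality holds by Lemma \ref{lem:cc}. Suppose that $x$ is not tight and that $\nu\leq(r-1)/n$. By Lemma \ref{lem:integral}, Proposition \ref{prop:two} applies. As $D\geq41$, Lemma \ref{lem:omega} gives $\omega>0.9D$. So $a$ has an eigenvalue $\lambda$ with $0.9n<\lambda<n$, by Proposition \ref{prop:two}(1). Since $\cos^2(\pi/8)<0.9$, Propositions \ref{prop:two}(2) and \ref{prop:third} give
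\[
\omega\leq\frac{7n^2}{8D}-1=\frac78D+\frac34+\frac7{8D}<0.9D ,
\]
a contradiction. \qed

\section{Simple objects of rank two}\label{sec:two}

By Theorem \ref{thm:cat}, it remains to prove Theorem \ref{thm:sharp} for $r=2$. In this section, $X$ is a simple object of rank $2$ in a fusion category $\cC$, and $n\in\Z$. Then $y$ is the class of a self-dual simple object $Y$ of dimension $D$, which generates $\cD$. Put
\[
k:=N_{yy}^y=\tau(y^3),\qquad\text{so that}\qquad\tau(ay^2)=k+1 .
\]

\subsection{Bounds on the multiplicity $k$}

\begin{lemma}\label{lem:gap}
Suppose that $\cD$ is unitary, and let $s\in\Sigma$ satisfy $0<s<D$. Let $\zeta$ be the sum of the numbers $N_{yy}^cd_c$ over the basis elements $c\neq y$ such that $cy\neq d_cy$. Then
\begin{equation}\label{eq:gap1}
1-\frac{k}{D+s}\leq\frac{2\zeta}{D^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:gap2}
k\leq\frac{D+s}{D+2s}\Big(D-\frac2D\Big).
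\end{equation}
\end{lemma}

\begin{proof}
Take a unit vector $\xi\in K(\cD)_{\mathbb R}$ with $y\xi=s\xi$, and put $\varphi(u):=\langle u\xi,\xi\rangle$. Let $c$ be a constituent of $y^2$. Proposition \ref{prop:triangle} gives $\angle(\xi,c,\xi)\leq2\arccos(s/D)<\pi$, that is,
\[
d_c-\varphi(c)\leq2d_c\,\frac{D^2-s^2}{D^2}.
\]
If $cy=d_cy$, then $\varphi(c)=d_c$, because $\xi=y\xi/s$. Applying $\FP-\varphi$ to $y^2-ky$, we obtain
\[
D^2-s^2-k(D-s)\leq2\zeta\,\frac{D^2-s^2}{D^2},
\]
which is \eqref{eq:gap1}. Substituting $\zeta\leq D^2-kD-1$ gives \eqref{eq:gap2}.
\end{proof}

For small $n$ we need a better estimate than Jensen's inequality provides. We use auxiliary functions, following the method of Smyth \cite{Sm}.

\begin{lemma}\label{lem:aux}
Let $(q,A,B)$ be either $(\lambda^2-12\lambda+48,\,27,\,4)$ or $(\lambda^2-17\lambda+90,\,52,\,8)$. For every positive $\lambda\neq1$,
\[
(\lambda-1)q(\lambda)>A\log\lambda+B\log|\lambda-1| .
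\]
\end{lemma}

\begin{proof}
Put $P:=(\lambda-1)q$. Recall that if $h''\geq c>0$ on an interval containing $t$, then $h\geq h(t)-h'(t)^2/(2c)$ on this interval.

On $(0,1)$, let $h$ be the difference of the two sides. In both cases $h''\geq P''(0)+A+B\geq5$ and $h'(1/2)=7/4$. The value $h(1/2)$ is $31\log2-169/8$ or $60\log2-327/8$, and both exceed $0.36$. So $h>0.36-49/160>0$.

On $(1,\infty)$, it suffices to show that $\psi:=P-(A+B)\log\lambda$ is non-negative. Note that $\psi(1)=0$ and that $\lambda\psi'$ is a cubic polynomial.

In the first case, this cubic takes the values $-31,6,-6,41$ at $0,1,5,6$. So the only local minimum of $\psi$ in $(1,\infty)$ lies in $[5,6]$, where $\psi''\geq4$. This minimum is positive, since $\psi(5)=52-31\log5>2$ and $\psi'(5)=-6/5$.

In the second case, the cubic takes the values $-60,14,-46,28$ at $0,1,7,8$. The only local minimum in $(1,\infty)$ lies in $[7,8]$, where $\psi''\geq6$. It is positive, since $\psi(8)=126-60\log8>1.2$ and $\psi'(8)=7/2$.
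\end{proof}

\begin{lemma}\label{lem:klarge}
If $6\leq n\leq10$ and $\nu\leq1/n$, then $k\geq D-2$.
\end{lemma}

\begin{proof}
Take the first polynomial $q$ of Lemma \ref{lem:aux} if $n\leq8$, and the second one otherwise. Then $q(0)>0$ and $q(n)\leq2n$. With $\lambda=1+s$, we have
\[
(\lambda-1)q(\lambda)=\frac{q(0)}n\,s(D-s)-s(1+s)(D-s)+\frac{q(n)}n\,s(1+s).
\]
Integrate over $\Sigma_+\setminus\{0\}$, which is non-empty and Galois stable. The integral of the left side is positive, by Lemmas \ref{lem:aux} and \ref{lem:log}. Using \eqref{eq:cc} on the right side, we get
\[
0<\frac{q(0)}n(n\nu-1)-(D-1-k)+\frac{q(n)}n\leq k-D+3 .\qedhere
\]
\end{proof}

\subsection{The case $n\geq6$}

\begin{proposition}\label{prop:six}
Suppose that $\cD$ is unitary and $n\geq6$. If $x$ is not tight, then $\nu>1/n$.
\end{proposition}

\begin{proof}
Suppose that $\nu\leq1/n$. By Proposition \ref{prop:two}, there is $s\in\Sigma$ with $\omega\leq s<D$, and
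\begin{equation}\label{eq:omega-k}
\omega\leq\frac{nk+1}{D}.
\end{equation}
The right side of \eqref{eq:gap2} is strictly decreasing in $s$, so we can bound it by Lemma \ref{lem:omega}.

\emph{Case $D\geq10$.} From $s>0.7D$ we get $k<\frac{17}{24}(D-2/D)$. If $D\geq14$, then
\[
\frac{nk+1}D<\frac{17}{24}\,n\leq0.76D<\omega,
\]
which contradicts \eqref{eq:omega-k}. If $10\leq D\leq13$, then $k\leq D-4$, so \eqref{eq:omega-k} gives $\omega\leq t:=D-3-3/D$. This contradicts \eqref{eq:omega}, by the following table.
\[
\begin{array}{r|cccc}
D&10&11&12&13\\ \hline
t(1-t/D)>&2.21&2.29&2.36&2.42\\
\log(1+t)<&2.05&2.17&2.28&2.38
\end{array}
\]

\emph{Case $7\leq D\leq9$.} From $s>4D/7$ we get $k<\frac{11}{15}(D-2/D)<D-2$. This contradicts Lemma \ref{lem:klarge}.

\emph{Case $D=5,6$.} From $s>2$ we get $k<D-1$. So $k=D-2$, by Lemma \ref{lem:klarge}. We will show that $\zeta\leq D+2$. Write
\[
yx=x+\sum_im_iw_i,
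\]
with distinct basis elements $w_i\neq x$ and $m_i\geq1$, and put $d_{w_i}=t_i\sqrt n$. Taking norms and dimensions gives
\[
\sum_im_i^2=k,\qquad\sum_im_it_i=D-1 .
\]
As $w_ix^*\leq ya$, Lemma \ref{lem:integral} gives $t_in\in\Z$. So the algebraic integer $t_i^2n$ is rational. Since $n\in\{6,7\}$ is square-free, $t_i\in\Z$.

By Frobenius reciprocity, $z_i:=w_ix^*-m_iy\geq0$. Its dimension is $(t_i-m_i)n+m_i$, and $m_i\leq k<n$, so $t_i\geq m_i$. But $\sum_im_i(t_i-m_i)=D-1-k=1$. Hence one index, say $i=0$, has $(m_0,t_0)=(1,2)$, and $t_i=m_i$ for all the others.

Let $i\neq0$. Then $0\neq z_i\leq w_ix^*$, so $z_ix\geq w_i$. Both sides have dimension $m_i\sqrt n$, so $z_ix=w_i$. Multiplying by $x^*$ on the right gives $z_iy=m_iy$. Thus every constituent $c$ of $z_i$ satisfies $cy=d_cy$. Expanding $(yx)x^*$ gives $y^2=1+ky+\sum_im_iz_i$, and therefore $\zeta\leq\FP(z_0)=D+2$.

Now \eqref{eq:gap1}, with $k=D-2$ and $s>2$, gives $4/(D+2)<2(D+2)/D^2$. This means $2D^2<(D+2)^2$, which is false for $D=5,6$.
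\end{proof}

\subsection{The case $n\leq5$}

\begin{lemma}\label{lem:small}
If $n\in\{2,3\}$, then $x$ is tight. If $n=4$, then $\mu$ is the measure attached to the natural character of the binary tetrahedral, octahedral or icosahedral group, and $\nu=1/4$, $3/8$ or $1/4$ respectively.
\end{lemma}

\begin{proof}
Consider the bipartite graph on two copies of $\cB$, with $N_{x^*b}^c$ edges between the even vertex $b$ and the odd vertex $c$. Let $\Gamma$ be the component of the even vertex $1$. The square of its adjacency matrix acts on the even vertices as $a$, and the dimensions form a positive eigenvector with eigenvalue $\sqrt n$. We use the classification of graphs of norm at most $2$, see \cite[\S1.4]{GHJ}.

If $n=2$, then $\Gamma=A_3$. If $n=3$, then $\Gamma=A_5$ or $D_4$. In these cases the squares of the eigenvalues lie in $\{0,1,n\}$.

If $n=4$, then $\Gamma$ is an extended Dynkin diagram. The vertex $1$ has minimal weight, and the vertex $y$ has three times this weight. So $\Gamma$ is $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. It is thus the McKay graph of one of the three groups, rooted at the trivial character, and the rooted graph determines $\mu$. The proportions of elements of trace zero in these groups are $6/24$, $18/48$ and $30/120$.
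\end{proof}

\begin{lemma}\label{lem:five}
If $\cC$ is unitary and $n=5$, then $\Sigma\subset\Z$.
\end{lemma}

\begin{proof}
The object $X$ defines an irreducible finite depth subfactor planar algebra of index $5$, whose box spaces have dimensions $\tau(a^m)$. By \cite[Theorem 1.1]{IMPPS}, every such planar algebra comes from a subgroup of index $5$ in a finite group, up to duality. Duality does not change the dimensions of the box spaces. So the numbers $\tau(a^m)$ are the moments of a permutation character, and the spectrum of $a$ is the set of its values.
\end{proof}

\subsection{Braided categories}
The next proof uses another classical argument of Burnside, which was adapted to braided categories in \cite[\S7]{ENO2}.

\begin{lemma}\label{lem:braided}
Suppose that $\cC$ is braided and $n\geq5$. Then $\cD\simeq\Rep(G)$ as a fusion category, for some finite group $G$. In particular, $\cD$ is unitary. If $n=5$, then $\Sigma\subset\Z$.
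\end{lemma}

\begin{proof}
We may assume that $X$ generates $\cC$. Since $K(\cC)$ is commutative, every basis element $b$ satisfies $bb^*\leq a^m$ for some $m$. So $\cC$ is weakly integral by Lemma \ref{lem:integral}, and we give it the canonical spherical structure. Recall from \cite[\S\S8.13 and 8.18]{EGNO} that the twists $\theta_b$ are roots of unity, that
\[
s_{bc}=s_{cb}=\theta_b^{-1}\theta_c^{-1}\sum_eN_{bc}^e\theta_ed_e ,
\]
and that $h_c:b\mapsto s_{bc}/d_c$ is a character of $K(\cC)$.

The number $h_x(x^*)=\theta_x^{-2}(1+D\theta_y)/\sqrt n$ is an algebraic integer. Hence so is $(1-\theta_y)/\sqrt n$. All the conjugates of the latter have modulus at most $2/\sqrt n<1$, so $\theta_y=1$.

It follows that $h_x(a)=|h_x(x^*)|^2=n$, so $h_x(y)=D$. By symmetry $h_y(x)=\sqrt n$, and then $h_y(y)=D$. Thus $s_{yy}=D^2$, which forces $\theta_e=1$ for every constituent $e$ of $y^2$. The double braiding on $Y\ot Y$ is therefore trivial, and $\cD$ is symmetric. By Deligne's theorem \cite[\S9.9]{EGNO}, $\cD\simeq\Rep(G)$ as a fusion category.

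The connected separable algebra $X\ot X^*$ is then a semisimple algebra of dimension $n$, on which $G$ acts with one-dimensional invariants. So $G$ permutes its simple factors transitively. If $n=5$, this algebra must be $\C^5$, and $a$ is a permutation character.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
If $r\geq3$, then $\nu>1/n$ by Theorem \ref{thm:cat}. So let $r=2$. If $n=4$, apply Lemma \ref{lem:small}. If $x$ is tight, then $\nu=1/n$ by Lemma \ref{lem:cc}; this covers $n=2,3$.

Suppose finally that $n\geq5$ and that $x$ is not tight. If $n=5$, then $\Sigma\subset\Z$ by Lemma \ref{lem:five} or \ref{lem:braided}, so $\nu>1/n$ by Lemma \ref{lem:cc}. If $n\geq6$, then $\cD$ is unitary, by assumption or by Lemma \ref{lem:braided}. So $\nu>1/n$ by Proposition \ref{prop:six}. \qed

\section{Applications to groups, modular categories and Hopf algebras}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:group}]
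The category $\Rep(G)$ is unitary. The characters of its Grothendieck ring are the evaluations at the conjugacy classes, and the class of $g$ has formal codegree $|C_G(g)|$. So $\nu(\chi)$ is the proportion of zeros of $\chi$. Apply Theorems \ref{thm:sharp} and \ref{thm:rank}.
\end{proof}

\begin{remark}\label{rem:gallagher}
Gallagher's bound reads $\nu\geq D\mu(D)$. It holds in the whole setting of Theorem \ref{thm:cat}, since
\[
\nu-D\mu(D)=\int_{\Sigma_+\setminus\{D\}}s\,d\mu\geq\int_{\Sigma_+\setminus\{D\}}\log(1+s)\,d\mu\geq0 .
\]
It follows that $r-1\geq\nu+D^2\mu(D)\geq nD\mu(D)$. So the bound $(r-1)/n$ is at least Gallagher's.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:modular}]
The characters of $K(\cC)$ are the maps $X\mapsto s_{XY}/\FP(Y)$, with formal codegrees $\FP(\cC)/\FP(Y)^2$. Apply Theorem \ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hopf}]
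Identify $K(\Rep(H))_\C$ with the character algebra in $H^*$, and take $x=\chi$. The regular character of $H^*$ is $\dim(H)$ times the evaluation at the idempotent integral of $H$, so it restricts to $\dim(H)\tau$. Since $e_{-1}xx^*=0$, we have $e_{-1}x=0$. So the left annihilator of $\chi$ contains $H^*e_{-1}$, which has dimension $\nu\dim(H)$. Apply Theorems \ref{thm:cat} and \ref{thm:sharp}.
\end{proof}

\section{Concrete examples}\label{sec:ex}

\subsection{Sharpness for every prime power}\label{sub:sharp}
Let $q$ be a prime power, let $H$ be a subgroup of $\F_q^\times$, and put $G:=\F_q\rtimes H$. The dual of $\Rep(G)$ with respect to the module category $\Rep(H)$ is the category of $H$-equivariant $\F_q$-graded vector spaces. This is $\Rep(\widehat{\F_q}\rtimes H)\simeq\Rep(G)$. So $\Rep(H)$ is an invertible $\Rep(G)$-bimodule category.

By \cite{ENO1}, the Brauer--Picard group is finite, and a homomorphism from a cyclic group $C_m$ into it yields a $C_m$-graded extension once two obstructions vanish. The first lies in $H^3$ of $C_m$ with finite coefficients, and is killed by inflation to a larger cyclic group. The second lies in $H^4(C_m,\C^\times)=0$. Hence some cyclic extension $\cC$ of $\Rep(G)$ has $\Rep(H)$ as a component. It is weakly group-theoretical, and therefore unitary \cite{GHR}.

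Let $X\in\cC$ be the trivial representation of $H$. Then $X\ot X^*$ is the permutation representation of $G$ on $\F_q$, whose character takes values in $\{0,1,q\}$. Thus
\[
n=q,\qquad r-1=\frac{q-1}{|H|},\qquad\nu(X)=\frac{r-1}{n}.
\]
For $H=\F_q^\times$, we get $\nu(X)=1/n$.

\subsection{Finite groups}
Let $p$ be an odd prime, and let $H\leq\SL_2(p)$ have order prime to $p$. Let $\chi$ be the character of a Heisenberg--Weil representation of $p^{1+2}\rtimes H$, of degree $p$. A non-trivial element of $H$ fixes no non-zero vector of $\F_p^2$, so $|\chi|^2=1$ outside $p^{1+2}$. Hence $\chi$ is tight, with $\nu(\chi)=(p^2-1)/(p^2|H|)$. For $p=3,5,7,11$, we can take for $H$ the quaternion, binary tetrahedral, binary octahedral and binary icosahedral group, of order $p^2-1$. Together with Lemma \ref{lem:small}, this shows that $|G|/d^2$ is attained for $d=2,3,5,7,11$.

A faithful irreducible character of the dihedral group of order $2m$, with $m\geq5$ odd, has $n=4$, $r=3$ and $\nu=1/2$, but it is not tight. So the description of equality in Theorem \ref{thm:rank} needs some restriction on $n$.

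\subsection{On the hypotheses}
Consider the near-group ring with basis $C_6\cup\{\rho\}$ and $\rho^2=\rho+\sum_{g\in C_6}g$. Its Frobenius--Perron dimension is $15$, and its formal codegrees are $15$, $10$ and $6$. They are rational, but the dual is not $h$-integral. So the hypothesis of Theorem \ref{thm:ring} is strictly weaker than that of \cite[Theorem 1.2]{BP}, even for commutative rings.

This hypothesis cannot be replaced by integrality of the ring, because of the integral non-Burnside fusion rings in \cite[\S12.1]{BP}. Nor can the condition $\FP(X)^2\in\Z$ be dropped from Theorems \ref{thm:cat} and \ref{thm:sharp}: the Fibonacci category is unitary and braided, and its non-trivial fusion matrix has determinant $-1$.

\end{document}
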